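\documentclass[aps,pre,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Routes of every order from amplitude to oscillation death in oscillator networks with one repulsive link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oscillators with a repulsive link are known to pass from amplitude death (AD) to oscillation death (OD) through a pitchfork, a transcritical or a saddle-node bifurcation, and the choice has been attributed to the attractor of the individual unit. We prove that there are infinitely many routes and that the attractor does not select them. For the three oscillators in which the known routes were found, we classify the transitions at a simple zero eigenvalue on all networks with one repulsive link. The van der Pol oscillator has only the pitchfork, apart from one degenerate case. The Lorenz-like Sprott oscillator has all three known routes and none of higher order. The R\"ossler-like Sprott oscillator has, for every $k$, a transition with exponent $1/k$ on a network of $k+2$ units, and its OD branch can approximate any prescribed curve. When the two kinds of link act through the same matrix, any oscillator that has such a transition and meets one nondegeneracy condition has transitions of every order, or of every even order if its vector field is odd.
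\end{abstract}
\maketitle

Coupling can bring self-sustained oscillators to rest in two ways \cite{saxena,koseska-rev,zou-rev}. In amplitude death (AD) all units settle at a common equilibrium, a homogeneous steady state (HSS). In oscillation death (OD) they settle at different, coupling-dependent positions. The first is the aim when oscillations are to be suppressed, while the second serves as a model of differentiation among identical cells. The way in which one state gives place to the other decides whether the differences between units appear gradually or in a jump, and how many patterns compete.

The transition from AD to OD was identified as a pitchfork bifurcation (PB) in Stuart--Landau oscillators \cite{koseska}, and the same route was found for several other couplings \cite{zou,hens13,banerjee}. Hens \emph{et al.} \cite{hens14} then added a repulsive link to three diffusively coupled systems. They found a PB for van der Pol (VDP) oscillators, a saddle-node bifurcation (SNB) for a Sprott oscillator with a Lorenz-like attractor, and a transcritical bifurcation (TB) for one with a R\"ossler-like attractor, and they related the route to the dynamics of the unit. Globally coupled networks again gave a PB for limit cycles and a TB for chaotic units \cite{nandan}. Bera \emph{et al.} \cite{bera} observed that a mismatched Sprott pair shows a TB or a PB according to the form of the coupling. To our knowledge the list has not grown beyond these three routes, and it is not known which of them a given oscillator can follow. In this Letter we keep the oscillator and the coupled variables fixed and vary only the network. We find which routes are open to each of the three oscillators of Ref.~\cite{hens14}. For the third the list is infinite. We then show that an infinite list is the rule in a general class of systems, periodic or chaotic.

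Related results exist in the bifurcation theory of networks. Nijholt \emph{et al.} \cite{nijholt} obtain arbitrary Taylor coefficients on a center manifold by choosing the nonlinearity of the unit, which we are not free to do. Feed-forward networks show exponents $2^{-j}$ at a multiple zero eigenvalue \cite{rink,gracht}, whereas our critical eigenvalue is simple. Our last proof uses the reduction of weakly connected units near a bifurcation \cite{hoppensteadt}, and the idea of shaping the dynamics of a hub with satellites, as in Ref.~\cite{vakulenko}.

We consider $N$ identical units with smooth dynamics $F$,
\begin{align}
\dot{\bf X}_i={}&F({\bf X}_i)+\epsilon\sum_j w_{ij}D({\bf X}_j-{\bf X}_i)\nonumber\\
&-\delta_{i1}\,\epsilon\rho\,Q({\bf X}_1+{\bf X}_2).\label{model}
\end{align}
Here $D$ and $Q$ are coupling matrices and $\epsilon>0$ is the coupling strength. A network is a choice of $N$, of diffusive weights $w_{ij}\ge0$ with $w_{ii}=0$, and of the weight $\rho>0$ of the repulsive link. We write $d_i=\sum_jw_{ij}$, $L={\rm diag}(d_i)-(w_{ij})$ and $R=\rho\,e_1(e_1+e_2)^T$. The HSS is ${\bf X}_i={\bf X}^*$, where $F({\bf X}^*)=0$ and $Q{\bf X}^*=0$. We call a transition at $\epsilon_c$ \emph{regular} if the Jacobian at the HSS has an algebraically simple zero eigenvalue there, this eigenvalue has positive derivative in $\epsilon$, and all other eigenvalues have negative real part.

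Near a regular transition the usual Lyapunov--Schmidt reduction applies \cite{golubitsky}. We take a coordinate $s$ that vanishes at the HSS and solve all but one of the steady-state equations for the other coordinates by the implicit function theorem. This leaves
\begin{equation}
g(s,\epsilon)=s\,G(s,\epsilon)=0 .
\end{equation}
By the Schur complement formula, the critical eigenvalue at each nearby equilibrium is a nonvanishing multiple of $\partial_sg$. We fix the sign of $g$ so that $\partial_\epsilon G>0$, which makes the multiple positive. The new equilibria then form a curve $\epsilon=\epsilon_c+\phi(s)$, on which $\partial_sg=-s\phi'(s)\,\partial_\epsilon G$. They are stable where $s\phi'>0$ and unstable where $s\phi'<0$.

The transition has \emph{order} $k$ if $\phi$, or equivalently $G(s,\epsilon_c)$, vanishes to order exactly $k$ at $s=0$. This does not depend on the choice of $s$. The states born for $\epsilon>\epsilon_c$ are then stable, with
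\begin{equation}
|s|\propto(\epsilon-\epsilon_c)^{1/k}.
\end{equation}
Order one is the TB and order two is the PB. A nondegenerate extremum of $\phi$ at $s\neq0$ is an SNB.

We say that a transition of order $k$ is \emph{fully unfolded} if it belongs to a continuous family of networks, indexed by $p=(p_1,\dots,p_k)$ near $(0,\dots,0,1)$, each with a regular transition at $\epsilon=1$ and with
\begin{equation}
G(s,1)=-\sum_{j=1}^kp_js^j+O(s^{k+1})\label{unfold}
\end{equation}
up to a constant positive factor. Such a family contains many different bifurcation diagrams.

\emph{Lemma. Let $\Pi(t)=\sum_{j=1}^k\Pi_jt^j$ with $\Pi_k=1$. A fully unfolded family of order $k$ contains networks for which $\phi$, after a linear rescaling of both axes, is arbitrarily $C^2$-close to $\Pi$ on any given bounded interval.}

To prove it, take $p_j=\kappa^{k-j}\Pi_j$ and let $\kappa\to0^+$. By Taylor's theorem,
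\begin{equation}
\kappa^{-k}G(\kappa t,1+\kappa^k\nu)\to A\nu-\Pi(t)\label{scale}
\end{equation}
in $C^2$ on bounded sets, where $A>0$ is $\partial_\epsilon G(0,1)$ at $p=(0,\dots,0,1)$. Solving for $\nu$ gives the claim. $\square$

Every smooth function on $[-1,1]$ that vanishes at $0$ is a $C^2$ limit of polynomials that vanish at $0$ and have a positive leading coefficient. An oscillator with fully unfolded transitions of all orders can therefore approximate \emph{any} OD branch, with any number of SNBs in any arrangement. Also, we may choose $A\nu-\Pi(t)=-\prod_j(t-t_j)$ with $t_1>0>t_2>\dots>t_k$. The equilibria near $t_1,t_2,t_4,\dots$ are then stable, so $\lfloor k/2\rfloor+1$ new stable states coexist. Order $k$ itself imposes $k-1$ conditions on the weights. In contrast, a diagram made of a TB and nondegenerate SNBs survives all small changes of the weights, including the addition of weak links.

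Our first system is the VDP oscillator with the coupling of Ref.~\cite{hens14},
\begin{gather*}
F=\big(y,\;b(1-x^2)y-x\big),\qquad b>0,\\
D={\rm diag}(0,1),\qquad Q={\rm diag}(1,0).
\end{gather*}
We put $\theta=1/(\epsilon\rho)-\epsilon w_{21}$.

\emph{Theorem 1. On every network, a regular transition of these VDP units satisfies $\theta+\epsilon d_1=b$. It is a supercritical PB unless $\theta=0$ at $\epsilon_c$, in which case a line of equilibria exists at $\epsilon_c$.}

Take $s=y_1$. For $i\ne1$ the steady-state equations give $y_i=0$ and $x_i=\epsilon w_{i1}s$. Then $\dot x_1=0$ gives $x_1=\theta s$, and $\dot y_1=0$ becomes $sG=0$ with
\begin{equation}
G=b-\theta-\epsilon d_1-b\theta^2s^2 .
\end{equation}
The determinant of minus the Jacobian at the origin is $\det[I+\epsilon(\epsilon L-bI)R]=-\epsilon\rho\,G(0,\epsilon)$. Hence $G(0,\epsilon)$ is a positive multiple of the critical eigenvalue and $G$ has the required sign. The theorem follows. $\square$

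For the pair of Ref.~\cite{hens14}, $w_{12}=w_{21}=\rho=1$, this gives the known value $\epsilon_c=1/b$. At $b=1/2$ that transition is regular, since the characteristic polynomial is $\lambda(\lambda^3+5\lambda^2+\frac{25}4\lambda+\frac32)$.

We turn to the two Sprott systems \cite{sprott}, again coupled as in Ref.~\cite{hens14}. Both have $D={\rm diag}(1,0,0)$. The Lorenz-like system has
\begin{equation}
F=(yz,\;x-y,\;1-xy),\quad Q={\rm diag}(0,0,1),\label{lor}
\end{equation}
with ${\bf X}^*=(1,1,0)$; the equilibrium $(-1,-1,0)$ is equivalent by symmetry. The R\"ossler-like system has
\begin{equation}
F=(-ay,\;x+z,\;x+y^2-z),\quad Q={\rm diag}(0,1,0),\label{ros}
\end{equation}
with ${\bf X}^*=0$. We allow any $a>0$, including the chaotic value $a=0.225$.

The two systems can be linearized together. For (\ref{ros}), with $x,y,z\in\mathbb R^N$, we get
\[
\dot x=-ay-\epsilon Lx,\quad \dot y=x+z-\epsilon Ry,\quad \dot z=x-z .
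\]
For (\ref{lor}), the deviations $(\delta x,-\delta z,\delta y)$ obey the same equations with $a=1$. The characteristic polynomial in both cases is
\begin{equation}
\chi=(\lambda+1)^N\det\Big[(\lambda+\epsilon L)(\lambda+\epsilon R)+a\frac{\lambda+2}{\lambda+1}\Big].\label{chi}
\end{equation}
Since $R$ has rank one,
\begin{equation}
\chi(0)=(2a)^{N-1}\big[2a-\epsilon^2\rho\,(w_{21}-d_1)\big].\label{chi0}
\end{equation}
A zero eigenvalue is thus possible only if $w_{21}>d_1$. When it is simple and the rest of the spectrum is stable, (\ref{chi0}) shows that it moves to the right with nonzero speed.

Equation (\ref{chi0}) explains the contrast between the two chaotic examples of Ref.~\cite{hens14}. If the diffusive links are symmetric, then $d_1\ge w_{12}=w_{21}$, and no steady branch can leave the HSS of \emph{either} system. The Lorenz-like units were coupled in both directions, so their OD states had to appear away from the HSS. The R\"ossler-like units were coupled in one direction, which permits a TB.

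Regular transitions do occur in both systems. Take $N=2$, $\rho=2$, $w_{21}-w_{12}=a$ and $\epsilon=1$, and put $S=w_{12}+w_{21}\ge a$. Then (\ref{chi}) gives $\chi=\lambda(\lambda+2)\psi(\lambda)$, where
\begin{align}
\psi={}&\lambda^4+(2+S)\lambda^3+(1+2S+2a)\lambda^2\nonumber\\
&+(S+4a+aS)\lambda+a(2+S-a).\label{psi}
\end{align}
The coefficients $a_j$ of $\lambda^j$ are positive, and $a_3a_2-a_1=2(1+S)^2+aS$. Therefore
\begin{align*}
a_1(a_3a_2-a_1)&>2a(4+S)(1+S)^2\\
&>a(2+S)^3>a_3^2a_0 .
\end{align*}
By the Routh--Hurwitz criterion all roots of $\psi$ have negative real part, and the transition is regular.

\emph{Theorem 2. On every network, a regular transition of the Lorenz-like units (\ref{lor}) is a TB if $w_{21}\ne3d_1$ and a supercritical PB if $w_{21}=3d_1$. Two units suffice for the TB, for the PB, and for an SNB that creates a stable OD state while AD is still stable.}

Take $s=x_1-1$. At an equilibrium near the HSS we have $y_i=x_i$, and $x_i=1$ for $i\neq1$. The equations $\dot x_i=0$ give $z_1=\epsilon d_1s/(1+s)$ and $z_2=-\epsilon w_{21}s$. Then $\dot z_1=0$ becomes $sG=0$ with
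\begin{equation}
G=\epsilon^2\rho\Big(w_{21}-\frac{d_1}{1+s}\Big)-2-s ,\label{Glor}
\end{equation}
and $\partial_\epsilon G>0$ at the transition. With $E=d_1/(w_{21}-d_1)$,
\begin{equation}
G(s,\epsilon_c)=-\frac{s\,(s+1-2E)}{1+s}.
\end{equation}
The order is one unless $E=1/2$, that is, $w_{21}=3d_1$. In that case it is two and $\phi''(0)>0$. In the pairs leading to (\ref{psi}), $E=w_{12}$ takes every nonnegative value. For $E$ close to but different from $1/2$, the nondegenerate minimum of $\phi$ persists at some $s\ne0$ with $\phi<0$, and this is the stated SNB. $\square$

One chaotic oscillator thus displays all three known routes. As a check, for $w_{21}=d_1=\rho=1$ Eq.~(\ref{Glor}) has a double root at $\epsilon=1+\sqrt2$, which is the SNB found numerically at $2.414$ in Ref.~\cite{hens14}.

In these two systems the reduced equation involves the network only through $d_1$, $w_{21}$ and $\rho$. The reason is that, at rest, a unit without a repulsive input keeps its diffusively coupled variable at a fixed value. In the R\"ossler-like system that variable responds quadratically, and this removes the restriction.

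\emph{Theorem 3. For every $a>0$ and $k\ge1$ there is a network of $N=k+2$ R\"ossler-like units (\ref{ros}), with one repulsive link, that has a fully unfolded transition of order $k$ from AD to OD.}

We take $\rho=2$ and give unit 1 no diffusive input. Each unit $i\ge2$ receives a link of weight $a\alpha_i$ from unit 1 and, if $i<N$, a link of weight $c_i$ from unit $i+1$. We set
\[
\alpha_2=1,\quad c_2=c,\quad c_i=1\ \ (2<i<N),\quad c_N=0,
\]
where $c>0$ is small. We first choose $\alpha_3,\dots,\alpha_N$ so that (\ref{unfold}) holds, and then prove regularity.

Take $s=x_1$. At an equilibrium $y_1=0$, $z_1=s$, and $x_i=-z_i=-y_i^2/2$ for $i\ge2$. Writing $y_i=sY_i$, the equations $\dot x_i=0$ for $i\ge2$ become
\begin{equation}
2a(Y_i-\epsilon\alpha_i)=\epsilon s\big[(a\alpha_i+c_i)Y_i^2-c_iY_{i+1}^2\big].\label{Y}
\end{equation}
They have a unique analytic solution near $s=0$. The remaining equation $\dot y_1=0$ gives $G=\epsilon Y_2-1$, so $G(0,\epsilon)=\epsilon^2-1$.

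Now put $\epsilon=1$ and read (\ref{Y}) backwards. Starting from the target $\hat Y_2=1-\sum_jp_js^j$, define for $2\le i<N$
\begin{gather}
c_i\hat Y_{i+1}^2=(a\alpha_i+c_i)\hat Y_i^2-2a\,\frac{\hat Y_i-\alpha_i}{s},\label{rec}\\
\alpha_{i+1}=\hat Y_{i+1}(0)>0 .\nonumber
\end{gather}
This defines analytic functions near $s=0$, provided that the right side of (\ref{rec}) is positive at $s=0$. For $i=2$ its value there is $a+c+2ap_1>0$. Hence $\alpha_3$ is of order $c^{-1/2}$, and each Taylor coefficient of $Z_3=\hat Y_3/\alpha_3$ stays bounded as $c\to0$. For $i\ge3$, with $Z_i=\hat Y_i/\alpha_i$, Eq.~(\ref{rec}) reads
\[
\hat Y_{i+1}^2=a\alpha_i^3\Big[\Big(1+\frac1{a\alpha_i}\Big)Z_i^2-\frac{2(Z_i-1)}{\alpha_i^2\,s}\Big].
\]
If $\alpha_i\to\infty$ and the coefficients of $Z_i$ are bounded, the bracket tends to $1$ at $s=0$, and the same two properties hold for $i+1$. So for small $c$ all the weights exist, are positive and depend smoothly on $p$, and $d_i\to\infty$ as $c\to0$ for every $i\ge3$.

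With these weights the true solution of (\ref{Y}) satisfies $Y_N=\hat Y_N+O(s)$. Both $Y_i$ and $\hat Y_i$ obey (\ref{Y}) for $i<N$, and the factor $s$ on its right side gains one order at each step. Downward induction gives $Y_i=\hat Y_i+O(s^{N-i+1})$. For $i=2$ this is (\ref{unfold}).

It remains to locate the spectrum at $\epsilon=1$. In the linearized system, a unit $i\ge3$ with $d_i=d$ has the characteristic polynomial
\[
P_d=\lambda^3+(1+d)\lambda^2+(a+d)\lambda+2a .
\]
For a mode $e^{\lambda t}$, its $x$ variable equals the weighted mean of its inputs multiplied by
\[
T_d(\lambda)=\frac{d\,\lambda(\lambda+1)}{P_d}=\frac{d}{d+\lambda+2a/\lambda-a/(\lambda+1)} .
\]
Let $d\ge\max(1,2a)$ and ${\rm Re}\,\lambda\ge0$. Then $P_d\ne0$ by the Routh--Hurwitz criterion. The last denominator has real part at least $d-a$, so $|T_d|\le2$. We also have
\[
2a\,T_d/\lambda=d-T_d\,[\,d+\lambda-a/(\lambda+1)\,].
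\]
Using this for $|\lambda|\le1$, and $|T_d|\le2$ otherwise, gives $|T_d/\lambda|\le Cd$. Here and in the rest of this proof, $C$ denotes constants independent of $c$ and $\lambda$. Along the chain we obtain $x_3=H(\lambda)x_1$, with
\[
|H/\lambda|\le2^{k-1}|T_{d_3}/\lambda|\le Cd_3 .
\]

Eliminating units $3,\dots,N$ leaves (\ref{chi}) for two units, with $w_{12}=0$, $d_2=a+c$ and $w_{21}$ replaced by $a+cH$. The result is
\begin{gather*}
\chi=\lambda(\lambda+2)\,\Psi(\lambda)\prod_{i\ge3}P_{d_i},\\
\Psi=\psi+c(\lambda+1)\big[\lambda^2+\lambda+a-2aH/\lambda\big],
\end{gather*}
where $\psi$ is (\ref{psi}) with $S=a$. For ${\rm Re}\,\lambda\ge0$ we have $|\psi|\ge(1+|\lambda|)^4/C$ and $|\Psi-\psi|\le Cc\,d_3(1+|\lambda|)^3$. Since $c\,d_3=O(c^{1/2})$, the function $\Psi$ has no zero in this half-plane when $c$ is small. The zero eigenvalue is therefore simple and all others are stable, and by (\ref{chi0}) the transition is regular. The new states are inhomogeneous, because $y_1=0$ and $y_2\neq0$. $\square$

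The construction is explicit. For $k=3$ and $p=(0,0,1)$, Eq.~(\ref{rec}) gives
\begin{gather*}
\alpha_3^2=1+a/c,\qquad \alpha_4^2=\alpha_3^2(a\alpha_3+1),\\
\alpha_5^2=\alpha_4^2(a\alpha_4+1)+\frac{2a^3\alpha_3}{(a+c)\alpha_4}.
\end{gather*}
For small $c$ these five units leave AD with $x_1\propto(\epsilon-1)^{1/3}$, a route that is neither a TB nor a PB.

Finally we show that neither chaos nor the special form of (\ref{ros}) is needed. Let $F$ be smooth, ${\bf X}^*=0$, $J=F'(0)$ and $Q=D$. We use the following condition on a single unit.

(H) For some $w_c>0$ the matrix $J-w_cD$ has a simple zero eigenvalue, and its other eigenvalues have negative real part. Its left and right null vectors, normalized by $l\cdot r=1$, satisfy $\sigma=-l\cdot Dr>0$.

The number $\sigma$ is the derivative of the critical eigenvalue of $J-wD$ with respect to $w$. If $F$ is odd we put $n=3$, and otherwise $n=2$. In both cases let
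\[
q=\frac1{n!}\;l\cdot F^{(n)}(0)(r,\dots,r).
\]

\emph{Theorem 4. Let $Q=D$. If some network, even one with several repulsive links, has a regular transition, then (H) holds. Conversely, let (H) hold with $q\ne0$. Then for every $k\ge1$ there is a network of $k+4$ units, with one repulsive link, that has a fully unfolded transition of order $(n-1)k$ from AD to OD.}

For odd $F$ the function $G$ is even in $s$ and odd orders cannot occur. In that case only even powers are meant in (\ref{unfold}) and in the Lemma. The theorem thus gives every order that symmetry allows.

For the first statement, allow terms $-\epsilon\rho_{ij}D({\bf X}_i+{\bf X}_j)$ with $\rho_{ij}\ge0$ in (\ref{model}). The Jacobian is $I\otimes J-\epsilon M\otimes D$, where $M_{ii}=\sum_j(w_{ij}+\rho_{ij})$ and $M_{ij}=\rho_{ij}-w_{ij}$ for $i\ne j$. Its spectrum is the union of those of $J-\epsilon\Lambda D$ over the eigenvalues $\Lambda$ of $M$, with multiplicity. The $\Lambda$ that carries the simple zero eigenvalue is real, since otherwise $\bar\Lambda$ would carry another. It is nonzero because the eigenvalue moves with $\epsilon$, and it is then positive by Gershgorin's theorem. So (H) holds with $w_c=\epsilon_c\Lambda$.

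For the converse, choose $w_*$ slightly below $w_c$, so that $J-w_*D$ is stable. Let units 1 and 2 receive only the two links
\[
\rho=(1+2^{-1/2})w_*,\qquad w_{21}=(1-2^{-1/2})w_* .
\]
The matrix $M$ of this pair has the double eigenvalue $w_*$. For $\epsilon$ near $1$ the pair thus contributes only stable eigenvalues, and it is at the origin in every small equilibrium. We restrict to this invariant subspace.

Number the other units separately by $i=0,\dots,k+1$. Given numbers $C_{ij}\ge0$ with $C_{ii}=0$, real $\gamma_i$ and a small $\eta>0$, join these units with weights $\eta C_{ij}/\sigma$. Give each a link from the pair that brings its total input weight to $w_c-\eta\gamma_i/\sigma$; this link has positive weight for small $\eta$. With $\epsilon=1+\eta\mu/(\sigma w_c)$ we get
\begin{gather*}
\dot{\bf X}_i=F({\bf X}_i)-w_cD{\bf X}_i-\sum_jB_{ij}D{\bf X}_j,\\
\sigma B_{ij}=\eta\big[(\mu-\gamma_i)\delta_{ij}-C_{ij}\big]+O(\eta^2).
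\end{gather*}

Treat $B$ as a parameter. The center manifold theorem \cite{vanderbauwhede} gives a locally attracting invariant manifold, of any desired finite smoothness, that contains all small equilibria and is odd if $F$ is odd. It has coordinates $u_i=l\cdot{\bf X}_i$, and on it ${\bf X}_i=u_ir+O(|u|^n+|B||u|)$. Hence
\[
\dot u_i=qu_i^n+\sigma\sum_jB_{ij}u_j
\]
up to terms $O(|u|^{n+1}+|B||u|^n+|B|^2|u|)$. Put $u=\eta^{1/(n-1)}U$ and let a prime denote the derivative in $\eta t$. As $\eta\to0$ the system converges to
\begin{equation}
U_i'=(\mu-\gamma_i)U_i+qU_i^n-\sum_jC_{ij}U_j .\label{canon}
\end{equation}
By Taylor's theorem the convergence holds on bounded sets, with any prescribed number of derivatives in $U$ and the parameters.

All links in (\ref{canon}) have the same sign. We make unit $0$ a hub and units $1,\dots,k$ its satellites, and use unit $k+1$ to reverse a sign. For real $\beta_0,\dots,\beta_k$, a constant $K>\max|\beta_j|$ and a small $\delta>0$, set $\gamma_0=\delta\beta_0$, all other $\gamma_i=1$, and
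\begin{align*}
C_{j0}&=j/\delta^2, & C_{0j}&=\delta^3(K-\beta_j),\\
C_{k+1,j}&=\delta K, & C_{0,k+1}&=\delta^2
\end{align*}
for $1\le j\le k$. The other $C_{ij}$ are zero. With $U_0=\delta^2s$, $U_j=v_j$ and $U_{k+1}=\delta\zeta$, Eq.~(\ref{canon}) becomes
\begin{align}
v_j'&=(\mu-1)v_j+qv_j^n-js,\nonumber\\
\zeta'&=(\mu-1)\zeta+q\delta^{n-1}\zeta^n-K\textstyle\sum_jv_j,\label{hub}\\
s'&=\mu s+\delta\big[q\delta^{2n-3}s^n-\beta_0s-\zeta-\textstyle\sum_j(K-\beta_j)v_j\big].\nonumber
\end{align}

At $\mu=0$ and $\delta=0$, the first two lines give the steady values $v_j=h(-js)$ and $\zeta=-K\sum_jv_j$. Here $h(x)$ is the small solution of $h-qh^n=x$. Eliminating $v_j$ and $\zeta$ for small $\delta$ therefore gives, at $\mu=0$,
\begin{equation}
g/\delta=-\beta_0s+\sum_{j=1}^k\beta_j\,h(-js)+O(\delta).\label{span}
\end{equation}
By Lagrange inversion,
\[
h(x)=\sum_{m\ge0}\frac{q^m}{1+(n-1)m}\binom{nm}{m}x^{1+(n-1)m},
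\]
and none of these coefficients vanishes. The matrix $(j^{1+(n-1)m})_{1\le j,m\le k}$ is a Vandermonde matrix times an invertible diagonal one. Thus at $\delta=0$ the map from $\beta$ to the coefficients of $s^{1+(n-1)m}$, $0\le m\le k$, in (\ref{span}) is a linear isomorphism.

Let $\beta^*$ be the point at which the last of these coefficients is $-1$ and the others are zero, and fix $K>\max|\beta_j^*|$. Choose $\delta$ small, and then $\eta$ small. The coefficient map of the actual network is then $C^1$-close to this isomorphism near $\beta^*$, so it has a smooth inverse near $(0,\dots,0,-1)$. Setting the coefficient of $s$ to zero and prescribing the others gives (\ref{unfold}).

At $\delta=\mu=0$ the linearization of (\ref{hub}) is triangular, with eigenvalues $0,-1,\dots,-1$. By continuity the zero eigenvalue of the actual network is simple and the others are stable. In (\ref{canon}) the parameter $\mu$ shifts every eigenvalue by $\mu$, so the crossing has positive speed for small $\eta$. Also $\partial_\mu G$ is close to $1$, so $G$ has the required sign. The transition is regular. The new states are inhomogeneous, because the pair stays at the origin. $\square$

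As an example, take $D=Q={\rm diag}(1,0)$ and
\[
F=\big(y,\;b[1-(x+e)^2]y-x\big),\qquad 0<b<1 .
\]
For small $|e|$ this unit has an attracting limit cycle, continued from that of the VDP oscillator. Put $b'=b(1-e^2)$. Then (H) holds with $w_c=1/b'$, $r=(1,w_c)$ and $l=(-b',1)/(w_c-b')$. For $e\ne0$ we find $q=-2be\,w_c/(w_c-b')\ne0$, so this limit cycle oscillator has the TB and every higher order. For $e=0$ we find $q=-bw_c/(w_c-b)\ne0$. The VDP oscillator, which has only the PB in Theorem 1, therefore has every even order once its diffusive links act on $x$.

The direction of the links matters here too. Suppose that $F$ is odd, $q\neq0$ and $M$ is symmetric, with critical unit eigenvector $v$. The null vectors of the network are $v\otimes l$ and $v\otimes r$, so the cubic coefficient of the reduced equation is $q\sum_iv_i^4\ne0$. Such a network always has a PB.

In summary, the route from AD to OD is not fixed by the attractor of the unit. On networks with one repulsive link and the couplings of Ref.~\cite{hens14}, the VDP oscillator is confined to the PB, apart from one degenerate case, and the Lorenz-like oscillator to orders one and two. The R\"ossler-like oscillator has every order. The SNB and the TB reported for the two chaotic systems reflect bidirectional and unidirectional coupling. When $Q=D$, a single regular transition with $q\neq0$ implies transitions of all orders allowed by symmetry. The statements concern a neighborhood of the transition and do not exclude distant attractors. Our networks have widely spread weights, and we do not claim that their sizes are minimal or that a classification for all $Q\ne D$ follows. Within these limits, the exponent of the transition, its jumps and the number of competing OD states can be set through the link weights alone. This may be useful where the units are given and only their connections can be adjusted.

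\begin{thebibliography}{99}
\bibitem{saxena} G. Saxena, A. Prasad and R. Ramaswamy, Phys. Rep. {\bf 521}, 205 (2012).
\bibitem{koseska-rev} A. Koseska, E. Volkov and J. Kurths, Phys. Rep. {\bf 531}, 173 (2013).
\bibitem{zou-rev} W. Zou, D. V. Senthilkumar, M. Zhan and J. Kurths, Phys. Rep. {\bf 931}, 1 (2021).
\bibitem{koseska} A. Koseska, E. Volkov and J. Kurths, Phys. Rev. Lett. {\bf 111}, 024103 (2013).
\bibitem{zou} W. Zou, D. V. Senthilkumar, A. Koseska and J. Kurths, Phys. Rev. E {\bf 88}, 050901(R) (2013).
\bibitem{hens13} C. R. Hens, O. I. Olusola, P. Pal and S. K. Dana, Phys. Rev. E {\bf 88}, 034902 (2013).
\bibitem{banerjee} T. Banerjee and D. Ghosh, Phys. Rev. E {\bf 89}, 052912 (2014).
\bibitem{hens14} C. R. Hens, P. Pal, S. K. Bhowmick, P. K. Roy, A. Sen and S. K. Dana, Phys. Rev. E {\bf 89}, 032901 (2014); arXiv:1402.3172.
\bibitem{nandan} M. Nandan, C. R. Hens, P. Pal and S. K. Dana, Chaos {\bf 24}, 043103 (2014).
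\bibitem{bera} B. K. Bera, C. Hens, S. K. Bhowmick, P. Pal and D. Ghosh, arXiv:1604.07943.
\bibitem{nijholt} E. Nijholt, T. Pereira, F. C. Queiroz and D. Turaev, arXiv:2308.10472.
\bibitem{rink} B. Rink and J. Sanders, arXiv:1211.4725.
\bibitem{gracht} S. von der Gracht, E. Nijholt and B. Rink, arXiv:2105.02547.
\bibitem{hoppensteadt} F. C. Hoppensteadt and E. M. Izhikevich, \emph{Weakly Connected Neural Networks} (Springer, New York, 1997).
\bibitem{vakulenko} S. Vakulenko, I. Morozov and O. Radulescu, arXiv:1606.02859.
\bibitem{golubitsky} M. Golubitsky and D. G. Schaeffer, \emph{Singularities and Groups in Bifurcation Theory}, Vol. I (Springer, New York, 1985).
\bibitem{sprott} J. C. Sprott, Phys. Rev. E {\bf 50}, R647 (1994).
\bibitem{vanderbauwhede} A. Vanderbauwhede, Dynamics Reported {\bf 2}, 89 (1989).
\end{thebibliography}
\end{document}
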